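\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A comparison argument for the sharp rates of convergence\\
to equilibrium in the Kac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolera and Regazzini [\textit{Ann. Appl. Probab.} \textbf{20} (2010) 430--461]
showed that the total variation distance between a solution of Kac's equation
and its Gaussian limit is at least $Ce^{-t/4}$ whenever the symmetrized initial
law has nonzero fourth cumulant. We give a short proof of this theorem. Near the
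origin, the difference of the two characteristic functions has a real part that
solves a linear equation with positive kernel, and this equation has the
subsolution $\xi^4(1-\xi^2/2)e^{-t/4}$. The argument covers all times and all
admissible initial laws at once, with an explicit $C$. The same comparison lemma
leads to the other results of that paper. Its upper bounds are obtained without
any decay condition on the initial characteristic function, and its description
of the data that relax like $e^{-t}$ is obtained without assuming higher moments.
\end{abstract}

\section{Introduction}\label{sec1}

Kac (1956) modelled a spatially homogeneous gas with one-dimensional velocities
by the equation
\begin{equation}\label{eq:kac}
\begin{split}
\frac{\partial f}{\partial t}(v,t)=\frac1{2\pi}\int_0^{2\pi}\!\!\int_\R
\bigl[&f(v\cos\theta-w\sin\theta,t)\,f(v\sin\theta+w\cos\theta,t)\\
&-f(v,t)f(w,t)\bigr]\,dw\,d\theta .
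\end{split}
\end{equation}
Write $\mu_t$ for the probability law with density $f(\cdot,t)$, and
$\gamma_\sigma$ for the centered Gaussian law with variance $\sigma^2$. If
$\mu_0$ has second moment $\sigma^2$, then
\[
\dtv(\mu_t;\gamma_\sigma):=\sup_{B\text{ Borel}}|\mu_t(B)-\gamma_\sigma(B)|
\to0\qquad(t\to+\infty);
\]
see Carlen and Lu (2003) and Dolera (2007). Without a finite second moment there
is no convergence, as Gabetta and Regazzini (2008) proved. The question of the
speed goes back to McKean (1966). Dolera, Gabetta and Regazzini (2009), cited
below as DGR, established the conjectured bound
\begin{equation}\label{eq:DGR}
\dtv(\mu_t;\gamma_\sigma)\le C_*e^{-t/4}\qquad(t\ge0)
\end{equation}
for data with finite fourth moment whose characteristic function $\varphi_0$
satisfies, for some $p>0$,
\begin{equation}\label{eq:tail}
\varphi_0(\xi)=o(|\xi|^{-p})\qquad(|\xi|\to+\infty).
\end{equation}

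The main theorem of Dolera and Regazzini (2010), cited below as DR, is the
reverse of (\ref{eq:DGR}), valid as soon as the symmetrized datum has nonzero
fourth cumulant. Their proof represents $\mu_t$, through McKean's trees, as the
law of a randomly weighted sum. It then applies an Edgeworth-type expansion
conditionally on the weights, and averages by means of an identity of Gabetta
and Regazzini (2006). Two further arguments deal with asymmetric data and with
bounded time intervals. We know of no other proof; the lower bounds for
Maxwellian molecules in Dolera and Regazzini (2014) refer back to this one.

The proof given here needs none of these steps. It rests on conservation of
energy, on a Gronwall iteration, and on the inequality $(1-x)(1-y)\ge1-x-y$ for
$x,y\ge0$. From DR we keep the idea of bounding the distance from below by the
characteristic function at one small frequency. Comparison with a positive
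linear evolution is also a known device. Bobylev, Cercignani and Gamba (2009)
use it to bound from above the modulus of the difference of two Fourier
transformed solutions, and Gamba, Panferov and Villani (2009) use it in the
velocity variable. What we add is that, near the origin, the \emph{signed}
difference can be bounded from below by an explicit subsolution that loses
nothing in the exponent.

For the upper bounds we apply the comparison to the total variation distance
after Gaussian smoothing. This idea is taken from the ideal metrics of Zolotarev
(1977) and of Rachev and Yukich (1989). The smoothing is removed by splitting the
linearized gain term into a small part and a regular part, as is customary in
kinetic theory; see, for instance, Mouhot (2006).

Section \ref{sec2} states the results, Section \ref{sec3} collects the
preliminaries, and Section \ref{sec4} gives the proofs. One auxiliary lemma is
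proved in the Appendix. The whole proof of the main theorem is contained in
Sections \ref{sec31} and \ref{sec41}.

\section{Presentation of the results}\label{sec2}

Let $\langle\,\cdot\,\rangle$ denote the average over $\theta\in[0,2\pi]$, and
define the \emph{Wild product} of two functions by
\[
(g_1\star g_2)(\xi):=\langle g_1(\xi\cos\theta)\,g_2(\xi\sin\theta)\rangle .
\]
Following Bobylev (1984), we write (\ref{eq:kac}) in terms of the characteristic
function $\varphi(\cdot,t)$ of $\mu_t$:
\begin{equation}\label{eq:fou}
\partial_t\varphi+\varphi=\varphi\star\varphi,\qquad\varphi(\cdot,0)=\varphi_0 .
\end{equation}
This problem has a unique solution for every initial probability law $\mu_0$,
with or without a density, and from now on $\mu_t$ refers to that solution.

Let $\m_j$ be the $j$th moment of $\mu_0$, and let
$\tilde\mu_0(B):=\{\mu_0(B)+\mu_0(-B)\}/2$ be its symmetrized form. We write
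$\kappa_j$ for the $j$th cumulant of $\tilde\mu_0$, so that
$\kappa_4=\m_4-3\m_2^2$. Throughout, $\sigma^2:=\m_2$ is finite and positive.
This is automatic under the hypotheses of the first theorem, which is Theorem 2.1
of DR.

\begin{theorem}\label{thm:main}
If $\m_4<+\infty$ and $\kappa_4\ne0$, then there is a constant $C>0$, depending
only on $\mu_0$, such that
\[
\dtv(\mu_t;\gamma_\sigma)\ge Ce^{-t/4}\qquad\text{for every }t\ge0 .
\]
\end{theorem}

The proof gives $C=|\kappa_4|r^4/(192\sigma^4)$, where $r$ is any number in
$]0,1]$ such that
\[
|\Re\varphi_0(\xi/\sigma)-e^{-\xi^2/2}|\ge\frac{|\kappa_4|}{48\sigma^4}\,\xi^4
\qquad(|\xi|\le r).
\]

The other rates are expressed through
\[
\alpha_s:=\langle|\cos\theta|^s\rangle,\qquad\lambda_s:=1-2\alpha_s\qquad(s\ge2).
\]
The function $s\mapsto\lambda_s$ is strictly increasing and smaller than $1$,
with $\lambda_2=0$ and $\lambda_4=1/4$.

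\begin{theorem}\label{thm:upper}
Let $s=2\chi+\delta$, where $\chi\ge1$ is an integer and $\delta\in[0,2]$.
Suppose that $\int|v|^s\mu_0(dv)<+\infty$ and that $\kappa_{2j}=0$ for
$2\le j\le\chi$. Then there is a constant $\overline C$ such that
\[
\dtv(\mu_t;\gamma_\sigma)\le\overline Ce^{-\lambda_st}\qquad(t\ge0).
\]
If $\delta<2$, then moreover
$e^{\lambda_st}\dtv(\mu_t;\gamma_\sigma)\to0$ as $t\to+\infty$.
\end{theorem}

The cases $\chi=2$ and $\chi>2$ contain Theorems 2.2 and 2.3 of DR,
respectively. For $\chi=1$ the condition on the cumulants is void, and $\delta=2$
gives (\ref{eq:DGR}). Neither a density nor condition (\ref{eq:tail}) is
required. On the other hand, one step of our proof is qualitative, so it gives no
formula for $\overline C$, whereas DGR and DR indicate how to evaluate their
constants under (\ref{eq:tail}).

The Gaussian law is determined by its moments. Hence, if
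$\tilde\mu_0\ne\gamma_\sigma$, there is a least integer $m\ge2$ for which
$\m_{2m}$, finite or not, differs from $(2m-1)!!\,\sigma^{2m}$.

\begin{prop}\label{prop:higher}
If $\tilde\mu_0\ne\gamma_\sigma$ and $m$ is as above, then there is a constant
$C>0$ such that $\dtv(\mu_t;\gamma_\sigma)\ge Ce^{-\lambda_{2m}t}$ for every
$t\ge0$.
\end{prop}

When $\m_{2m}$ is finite, Theorem \ref{thm:upper} with $\chi=m-1$ and $\delta=2$
shows that this is the exact order of the distance. When
$\tilde\mu_0=\gamma_\sigma$, formula (\ref{eq:odd}) below gives
$\mu_t-\gamma_\sigma=e^{-t}(\mu_0-\gamma_\sigma)$. Since $\lambda_{2m}<1$, we
obtain the following statement.

\begin{cor}\label{cor}
One has $\dtv(\mu_t;\gamma_\sigma)=O(e^{-t})$ if and only if
$\tilde\mu_0=\gamma_\sigma$, and $\dtv(\mu_t;\gamma_\sigma)=o(e^{-t})$ if and
only if $\mu_0=\gamma_\sigma$.
\end{cor}

Proposition 2.4 and Corollary 2.5 of DR reach these conclusions for data with
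moments of every order, and DR ask whether that assumption follows from the rate
itself. Corollary \ref{cor} shows that it does, a finite second moment being
necessary for convergence in any case.

\section{Preliminaries}\label{sec3}

Equation (\ref{eq:fou}) and the distance $\dtv$ are invariant under dilations of
the velocity. We therefore take $\sigma=1$, and write $\gamma:=\gamma_1$ and
$g(\xi):=e^{-\xi^2/2}$.

\subsection{A linear equation and a comparison lemma}\label{sec31}

Recall the formula of Wild (1951),
\[
\varphi(\cdot,t)=\sum_{n\ge1}e^{-t}(1-e^{-t})^{n-1}\hat q_n,\qquad
\hat q_1=\varphi_0,\quad
\hat q_n=\frac1{n-1}\sum_{j=1}^{n-1}\hat q_j\star\hat q_{n-j}.
\]
It shows that $t\mapsto\mu_t$ is continuous in total variation, and it gives
conservation of energy. Indeed, the Wild product of the characteristic functions
of $X$ and $Y$ is that of $X\cos\theta+Y\sin\theta$, with $X$, $Y$ and a uniform
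angle $\theta$ independent. This variable has second moment $1$ if $X$ and $Y$
do. Thus $\mu_t$ has second moment $1$, and $\cos x\ge1-x^2/2$ yields
$\Re\varphi(\xi,t)\ge1-\xi^2/2$.

The product $\star$ is bilinear and commutative, and $g\star g=g$. It is
unchanged when either factor is replaced by its even part, as the substitutions
$\theta\mapsto\pi-\theta$ and $\theta\mapsto-\theta$ show. Hence
$\varphi\star\varphi=\Re\varphi\star\Re\varphi$, and the functions
\[
h:=\Re\varphi-g,\qquad k:=\Re\varphi+g
\]
satisfy $\partial_th+h=h\star k$. In integral form,
\begin{equation}\label{eq:lin}
h=e^{-t}h(\cdot,0)+\K_kh,\qquad\text{with}\quad 2-\xi^2\le k(\xi,t)\le2,
\end{equation}
where $\K_k$ is the linear operator
\[
(\K_kz)(\xi,t):=\int_0^te^{-(t-\tau)}
\bigl\langle z(\xi\cos\theta,\tau)\,k(\xi\sin\theta,\tau)\bigr\rangle\,d\tau .
\]
On each strip $S_r:=[-r,r]\times[0,+\infty[$, the values of $\K_kz$ depend only
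on those of $z$ and $k$ on $S_r$.

\begin{lm}\label{lm:comp}
Let $k:S_r\to[0,2]$ and $z:S_r\to\R$ be Borel functions, with $z$ bounded. If
$z\ge\K_kz$ on $S_r$, then $z\ge0$ on $S_r$.
\end{lm}

\begin{proof}
Let $M:=\sup|z|$. The bound $z\ge-M(2t)^n/n!$ holds for $n=0$. Inserting it into
$z\ge\K_kz$ gives the same bound with $n+1$ in place of $n$. Let $n\to\infty$.
\end{proof}

The exponents $\lambda_s$ enter through the elementary identity
\begin{equation}\label{eq:exp}
\int_0^te^{-(t-\tau)}\,2\alpha_s\,e^{-\lambda_s\tau}\,d\tau
=e^{-\lambda_st}-e^{-t}.
\end{equation}

\subsection{The Wild product of measures}\label{sec32}

This subsection plays no part in the lower bounds. For a finite signed measure
$\nu$, let $\|\nu\|$ be its total variation norm, so that
$\|\mu_t-\gamma\|=2\dtv(\mu_t;\gamma)$, and let $D_\xi\nu$ be its image under
$v\mapsto\xi v$. The measure
\[
\nu_1\star\nu_2:=\langle D_{\cos\theta}\nu_1*D_{\sin\theta}\nu_2\rangle
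\]
has Fourier transform $\hat\nu_1\star\hat\nu_2$, and
$\|\nu_1\star\nu_2\|\le\|\nu_1\|\,\|\nu_2\|$. By (\ref{eq:fou}), the deviation
$\nu_t:=\mu_t-\gamma$ satisfies
\begin{equation}\label{eq:duh}
\nu_t=e^{-(t-T)}\nu_T+\int_T^te^{-(t-\tau)}
(\mu_\tau\star\mu_\tau-\gamma)\,d\tau\qquad(0\le T\le t),
\end{equation}
and the integrand can be written in two ways:
\begin{equation}\label{eq:split}
\mu_\tau\star\mu_\tau-\gamma=\nu_\tau\star(\mu_\tau+\gamma)
=\nu_\tau\star\nu_\tau+2\,\nu_\tau\star\gamma .
\end{equation}
Taking real and imaginary parts in (\ref{eq:fou}), we also see that the
symmetrized form $\tilde\mu_t$ of $\mu_t$ is the solution with datum
$\tilde\mu_0$, and that
\begin{equation}\label{eq:odd}
\mu_t-\tilde\mu_t=e^{-t}(\mu_0-\tilde\mu_0).
\end{equation}
Finally, a single Wild product turns weak convergence into strong convergence.

\begin{lm}\label{lm:strong}
If the probability laws $\zeta_n$ converge weakly to $\gamma$, then
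$\|\zeta_n\star\zeta_n-\gamma\|\to0$.
\end{lm}

The proof is in the Appendix.

\section{Proofs of the main results}\label{sec4}

The two lower bounds come first, since they share one argument.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec41}

By Taylor's formula, $h(\xi,0)/\xi^4\to\kappa_4/24\ne0$ as $\xi\to0$. Hence
there are $r\in\,]0,1]$ and a sign $\varepsilon\in\{-1,1\}$ such that
\begin{equation}\label{eq:init}
\varepsilon h(\xi,0)\ge a|\xi|^s\qquad(|\xi|\le r),
\end{equation}
with $s=4$ and $a=|\kappa_4|/48$. The rest of the proof uses only
(\ref{eq:init}), and is valid for any $s\ge4$ and $a>0$. Put
\[
b(\xi,t):=a|\xi|^s\bigl(1-\tfrac12\xi^2\bigr)e^{-\lambda_st}.
\]
On $S_r$ we have $b\ge0$ and $0\le2-\xi^2\le k\le2$. Since
$(1-x)(1-y)\ge1-x-y$ for $x,y\ge0$,
\begin{align*}
\bigl\langle b(\xi\cos\theta,t)\,k(\xi\sin\theta,t)\bigr\rangle
&\ge2a|\xi|^se^{-\lambda_st}\Bigl\langle|\cos\theta|^s
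\bigl(1-\tfrac12\xi^2\cos^2\theta\bigr)
\bigl(1-\tfrac12\xi^2\sin^2\theta\bigr)\Bigr\rangle\\
&\ge2\alpha_s\,b(\xi,t).
\end{align*}
By (\ref{eq:exp}), this gives $b\le e^{-t}b(\cdot,0)+\K_kb$. Subtracting from
$\varepsilon$ times (\ref{eq:lin}) and using (\ref{eq:init}), we find that the
bounded function $z:=\varepsilon h-b$ satisfies
\[
z\ge e^{-t}z(\cdot,0)+\K_kz\ge\K_kz\qquad\text{on }S_r .
\]
Lemma \ref{lm:comp} yields $\varepsilon h\ge b$ on $S_r$. Therefore, for every
$t\ge0$,
\begin{equation}\label{eq:lower}
2\dtv(\mu_t;\gamma)\ge\Bigl|\int_\R\cos(rv)\,(\mu_t-\gamma)(dv)\Bigr|
=|h(r,t)|\ge b(r,t)\ge\tfrac12ar^se^{-\lambda_st}.
\end{equation}
As $\lambda_4=1/4$, the theorem holds with $C=|\kappa_4|r^4/192$. \qed

\subsection{Proof of Proposition \ref{prop:higher}}\label{sec42}

Set
\[
R(x):=(-1)^m\Bigl[\cos x-\sum_{j=0}^{m-1}\frac{(-1)^jx^{2j}}{(2j)!}\Bigr].
\]
Integrating $0\le1-\cos x\le x^2/2$ repeatedly gives
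$0\le R(x)\le x^{2m}/(2m)!$, and $R(x)/x^{2m}\to1/(2m)!$ as $x\to0$. The even
moments of $\mu_0$ and $\gamma$ of order less than $2m$ agree, so
\[
(-1)^m\frac{h(\xi,0)}{\xi^{2m}}
=\int_\R\frac{R(\xi v)}{\xi^{2m}}\,(\mu_0-\gamma)(dv)
\longrightarrow\frac{\m_{2m}-(2m-1)!!}{(2m)!}\qquad(\xi\to0).
\]
Here we use dominated convergence if $\m_{2m}$ is finite, and Fatou's lemma for
the integral against $\mu_0$ if it is infinite. The limit is nonzero, possibly
$+\infty$. Thus (\ref{eq:init}) holds with $s=2m$ and suitable $a$, $r$,
$\varepsilon$, and (\ref{eq:lower}) is the assertion. \qed

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec43}

By (\ref{eq:odd}) and $\lambda_s<1$, we may suppose that $\mu_0$ is symmetric.
Then $\nu_0$ is symmetric, and its moments of orders $0,1,\dots,2\chi$ vanish.
Put $q:=2\chi+2$, so that $s\le q$.

\medskip\noindent\textit{Step 1: the rate after smoothing.}
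Consider the continuous function
\[
W(\xi,t):=\|D_\xi\nu_t*\gamma\|\le\|\nu_t\|\le2 .
\]
Apply $D_\xi$ to (\ref{eq:duh}) with $T=0$ and convolve with $\gamma$. Use the
first expression in (\ref{eq:split}), noting that convolution with
$D_{\xi\sin\theta}(\mu_\tau+\gamma)$ multiplies norms by at most $2$. This gives
\begin{equation}\label{eq:W}
W\le e^{-t}W(\cdot,0)+\K_2W,
\end{equation}
where $\K_2$ is the operator $\K_k$ with $k\equiv2$.

To estimate $W(\cdot,0)$, let $G$ be the density of $\gamma$ and put
\[
E_y(x):=\frac{G(x-y)+G(x+y)}2-\sum_{j=0}^{\chi}\frac{y^{2j}}{(2j)!}G^{(2j)}(x).
\]
All derivatives of $G$ are integrable. Taylor's formula with integral remainder,
used at the orders $2\chi$ and $q$, therefore gives
$\|E_y\|_{L^1}\le c\min\{|y|^{2\chi},|y|^q\}\le c|y|^s$ with $c=c(\chi)$. By the
properties of $\nu_0$, the density of $D_\xi\nu_0*\gamma$ is
$\int E_{\xi v}\,\nu_0(dv)$. Splitting this integral at $|v|=N$, we get, for
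every $N>0$,
\[
W(\xi,0)\le A_N|\xi|^s+B_N|\xi|^q,\qquad
A_N:=c\int_{|v|>N}|v|^s\,|\nu_0|(dv),\quad B_N:=2cN^q .
\]
Note that $A_N\to0$ as $N\to\infty$. By (\ref{eq:exp}), the function
\[
b_N(\xi,t):=A_N|\xi|^se^{-\lambda_st}+B_N|\xi|^qe^{-\lambda_qt}
\]
satisfies (\ref{eq:W}) with equality. Lemma \ref{lm:comp}, applied to $b_N-W$ on
each $S_r$, shows that
\begin{equation}\label{eq:Wb}
W(\xi,t)\le b_N(\xi,t)\qquad(\xi\in\R,\ t\ge0,\ N>0).
\end{equation}

\medskip\noindent\textit{Step 2: convergence without a rate.}
Letting $t\to+\infty$ and then $N\to\infty$ in (\ref{eq:Wb}), we see that
$W(\xi,t)\to0$ for each $\xi$. The Fourier transform of $D_\xi\nu_t*\gamma$ at
the point $1$ equals $e^{-1/2}[\varphi(\xi,t)-g(\xi)]$, so $\mu_t$ converges
weakly to $\gamma$. By Lemma \ref{lm:strong},
$\|\mu_t\star\mu_t-\gamma\|\to0$, and then (\ref{eq:duh}) gives $\|\nu_t\|\to0$.

\medskip\noindent\textit{Step 3: removal of the smoothing.}
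Fix $\eta>0$ with $\beta:=1-3\eta>\lambda_q$. Choose $L$ so that the angles with
$|\cot\theta|>L$ have probability at most $\eta$, and choose $T$ so that
$\|\nu_t\|\le\eta$ for $t\ge T$. These choices do not depend on $N$. For
$\sin\theta\ne0$, a dilation shows that
$\|D_{\cos\theta}\nu_t*D_{\sin\theta}\gamma\|=W(\cot\theta,t)$. Hence, by
(\ref{eq:Wb}),
\[
\|\nu_t\star\gamma\|\le\langle W(\cot\theta,t)\rangle
\le\eta\|\nu_t\|+b_N(L,t).
\]
Also $\|\nu_t\star\nu_t\|\le\eta\|\nu_t\|$ for $t\ge T$. Now (\ref{eq:duh}) and
the second expression in (\ref{eq:split}) give
\[
\|\nu_t\|\le2e^{-(t-T)}+\int_T^te^{-(t-\tau)}
\bigl[3\eta\|\nu_\tau\|+2b_N(L,\tau)\bigr]\,d\tau\qquad(t\ge T).
\]
By Gronwall's lemma, for $t\ge T$,
\[
\|\nu_t\|\le2e^{-\beta(t-T)}+2\int_T^te^{-\beta(t-\tau)}b_N(L,\tau)\,d\tau
\le2e^{-\beta(t-T)}+\frac{2\,b_N(L,t)}{\beta-\lambda_q}.
\]
Since $\lambda_s\le\lambda_q<\beta$, and $\|\nu_t\|\le2$ on $[0,T]$, this proves
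the first assertion. If $\delta<2$, then $\lambda_s<\lambda_q$, so that
\[
\limsup_{t\to+\infty}e^{\lambda_st}\|\nu_t\|\le\frac{2A_NL^s}{\beta-\lambda_q}.
\]
Letting $N\to\infty$ proves the second. \qed

\section*{Appendix: proof of Lemma \ref{lm:strong}}

For $(v,w)\ne(0,0)$ and $\theta$ uniform, $v\cos\theta+w\sin\theta$ has the same
law as $\sqrt{v^2+w^2}\cos\theta$. Its density at $x$ is
\[
A_x(v,w):=\begin{cases}
\pi^{-1}(v^2+w^2-x^2)^{-1/2},&\text{if }v^2+w^2>x^2,\\
0,&\text{otherwise.}
\end{cases}
\]
Hence, for any probability law $\zeta$, the measure $\zeta\star\zeta$ is the sum
of a possible atom at the origin and of the measure with density
$p_\zeta(x):=\iint A_x\,d\zeta\,d\zeta$. Since $\gamma\star\gamma=\gamma$, the
function $p_\gamma$ is a density of $\gamma$.

For each $x$, the function $A_x$ is nonnegative and lower semicontinuous on
$\R^2$. As $\zeta_n\otimes\zeta_n$ converges weakly to $\gamma\otimes\gamma$, the
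portmanteau theorem gives $\liminf_np_{\zeta_n}(x)\ge p_\gamma(x)$. By dominated
convergence,
\[
\tfrac12\|\zeta_n\star\zeta_n-\gamma\|
=\sup_B\,[\gamma(B)-(\zeta_n\star\zeta_n)(B)]
\le\int_\R(p_\gamma-p_{\zeta_n})^+\,dx\longrightarrow0 .
\]
This proves the lemma. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Bobylev, A. V.} (1984). Exact solutions of the nonlinear Boltzmann
equation and the theory of relaxation of a Maxwellian gas.
\textit{Theoret. Math. Phys.} \textbf{60} 820--841.

\textsc{Bobylev, A. V., Cercignani, C.} and \textsc{Gamba, I. M.} (2009). On the
self-similar asymptotics for generalized nonlinear kinetic Maxwell models.
\textit{Comm. Math. Phys.} \textbf{291} 599--644. arXiv:math-ph/0608035.

\textsc{Carlen, E. A.} and \textsc{Lu, X.} (2003). Fast and slow convergence to
equilibrium for Maxwellian molecules via Wild sums.
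\textit{J. Stat. Phys.} \textbf{112} 59--134.

\textsc{Dolera, E.} (2007). Thesis, Universit\`a di Pavia. Cited after Dolera and
Regazzini (2010).

\textsc{Dolera, E., Gabetta, E.} and \textsc{Regazzini, E.} (2009). Reaching the
best possible rate of convergence to equilibrium for solutions of Kac's equation
via central limit theorem. \textit{Ann. Appl. Probab.} \textbf{19} 186--209.

\textsc{Dolera, E.} and \textsc{Regazzini, E.} (2010). The role of the central
limit theorem in discovering sharp rates of convergence to equilibrium for the
solution of the Kac equation. \textit{Ann. Appl. Probab.} \textbf{20} 430--461.
arXiv:1009.3406.

\textsc{Dolera, E.} and \textsc{Regazzini, E.} (2014). Proof of a McKean
conjecture on the rate of convergence of Boltzmann-equation solutions.
\textit{Probab. Theory Related Fields} \textbf{160} 315--389. arXiv:1206.5147.

\textsc{Gabetta, E.} and \textsc{Regazzini, E.} (2006). Some new results for
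McKean's graphs with applications to Kac's equation.
\textit{J. Stat. Phys.} \textbf{125} 947--974.

\textsc{Gabetta, E.} and \textsc{Regazzini, E.} (2008). Central limit theorem for
the solution of the Kac equation. \textit{Ann. Appl. Probab.} \textbf{18}
2320--2336.

\textsc{Gamba, I. M., Panferov, V.} and \textsc{Villani, C.} (2009). Upper
Maxwellian bounds for the spatially homogeneous Boltzmann equation.
\textit{Arch. Ration. Mech. Anal.} \textbf{194} 253--282.

\textsc{Kac, M.} (1956). Foundations of kinetic theory. In \textit{Proc. Third
Berkeley Symp. Math. Statist. Probab.} \textbf{3} 171--197. Univ. California
Press, Berkeley.

\textsc{McKean, H. P., Jr.} (1966). Speed of approach to equilibrium for Kac's
caricature of a Maxwellian gas. \textit{Arch. Ration. Mech. Anal.} \textbf{21}
343--367.

\textsc{Mouhot, C.} (2006). Rate of convergence to equilibrium for the spatially
homogeneous Boltzmann equation with hard potentials.
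\textit{Comm. Math. Phys.} \textbf{261} 629--672.

\textsc{Rachev, S. T.} and \textsc{Yukich, J. E.} (1989). Rates for the CLT via
new ideal metrics. \textit{Ann. Probab.} \textbf{17} 775--788.

\textsc{Wild, E.} (1951). On Boltzmann's equation in the kinetic theory of gases.
\textit{Proc. Cambridge Philos. Soc.} \textbf{47} 602--609.

\textsc{Zolotarev, V. M.} (1977). Ideal metrics in the problem of approximating
the distributions of sums of independent random variables.
\textit{Teor. Veroyatnost. i Primenen.} \textbf{22} 449--465.

\endgroup
\end{document}
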